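\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\les}{\lesssim}

\title{Does effective field theory survive backreaction at the horizon of an extremal black hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadar and Reall argued, for a test field, that the Aretakis instability does not make higher derivative corrections large on an extremal horizon. We prove this with full backreaction for small, spherically symmetric perturbations of extremal Reissner-Nordstr\"om in Einstein-Maxwell-scalar theory. Whenever a black hole forms, there is a null frame in which every covariant derivative of the curvature and matter fields is bounded, for all time, on and outside the event horizon. The bounds are uniform in the final temperature, which may be zero. At zero temperature we find the leading late time behaviour of the nonlinear instability at every order in derivatives, and this shows that the bounds are sharp. The proof needs the ingoing radiation to vary slowly at large distances, as it does for compactly supported data. Such a condition is necessary: we give smooth data, decaying as fast as any prescribed power, for which scalar invariants are unbounded on the event horizon.
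\end{abstract}

\section{Introduction}

Radiation that travels along the event horizon of an extremal black hole is not redshifted. Aretakis showed that this leads to an instability \cite{Aretakis}. A massless scalar $\phi$ decays on the extremal Reissner-Nordstr\"om (RN) background, but on the horizon its transverse derivatives generically behave as
\be
\pa_r^n\phi\sim v^{n-1}
\label{aretakis}
\ee
at late advanced time $v$. The accompanying late time tails were found numerically in Ref.~\cite{LMRT} and derived rigorously in Ref.~\cite{AAG}. An effective field theory contains terms with arbitrarily many derivatives. Does \eqref{aretakis} make those terms important?

Hadar and Reall \cite{HR} argued that it does not. They evaluated a general covariant correction to the equations of motion on the horizon, using the late time behaviour of a test field. By counting boost weights they found that each growing factor is compensated by one that decays or vanishes. Burko and Khanna \cite{BK} reached a similar conclusion for particular invariants on extremal Kerr. Gralla and Zimmerman \cite{GZ} explained the compensation, mode by mode, as a consequence of near-horizon self-similarity. All of these arguments concern linear fields on a fixed, exactly extremal background.\footnote{Higher derivative terms can also make the horizon of a \emph{stationary} extremal Kerr black hole singular \cite{HKRS}. That is a different effect from the one studied here.}

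Backreaction was first studied numerically by Murata, Reall and Tanahashi \cite{MRT}, and has since been modelled by Jackiw-Teitelboim gravity \cite{JT}. The strongest results are due to Angelopoulos, Kehle and Unger, who worked in spherical symmetry. Ref.~\cite{AKU1} constructs solutions which settle down to extremal RN and establishes \eqref{aretakis} for $n=1,2$, leaving higher orders open. Ref.~\cite{AKU2} shows that these solutions form the threshold of black hole formation and proves decay uniformly up to that threshold. These are estimates with few derivatives, whereas the question about effective field theory involves all orders. Estimates at all orders were obtained by Gautam \cite{Gautam} for subextremal black holes, but they rely on the redshift effect.

The aim of this paper is to answer the question for the nonlinear, spherically symmetric problem. We use the criterion of Ref.~\cite{HR}: evaluate each correction term on a solution of the 2-derivative theory and ask whether it stays small. The result goes beyond the RN result of Ref.~\cite{HR} in four ways. The metric is dynamical. The late time behaviour is proved from the initial data. The whole exterior is covered, and not only the horizon. Finally, the bounds hold uniformly for extremal and near-extremal end states. The last point matters because the generic black hole in this problem is near-extremal.

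In section \ref{sec:setup} we state the results and reduce every covariant tensor to two sequences of derivatives of $\phi$. In section \ref{sec:decay} we prove decay of $\phi$ and its first derivatives, with no loss in the exponents. Here we borrow three ideas from Refs.~\cite{AKU1,AKU2}: normalizing a null coordinate on a curve of constant radius, comparing the Bondi mass with the charge, and using the degenerate redshift as an integrating factor. In section \ref{sec:higher} we treat all higher derivatives. One ingredient is commutation with a scaling vector field. This method is due to Klainerman \cite{Klainerman}, and was applied to black holes in Ref.~\cite{Luk} and, inductively, to the present system in Ref.~\cite{Gautam}.

In section \ref{sec:extremal} we specialize to extremal end states. We prove \eqref{aretakis} for every $n$, with its coefficient, and obtain the nonlinear tail on the horizon. We then show that a weak, oscillating tail of ingoing radiation makes scalar invariants unbounded there. So general covariance alone does not protect effective field theory.

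We do not solve the corrected equations, and we make no claim about convergence of the derivative expansion. Nor do we treat the black hole interior, non-spherical perturbations or extremal Kerr.

\section{Dynamical Reissner-Nordstr\"om black holes}\label{sec:setup}

\subsection{Einstein-Maxwell-scalar theory}

We take the action to be
\be
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-F_{\mu\nu}F^{\mu\nu}-2\nabla_\mu\phi\nabla^\mu\phi+\sum_{k\ge4}\alpha^{k-2}\mathcal L_k\Big],
\ee
where $\alpha$ is a length and $\mathcal L_k$ is a covariant polynomial with $k$ derivatives. Consider a spherically symmetric solution of the 2-derivative theory with magnetic charge $Q$. The charge is conserved and we choose units with $Q=1$.

We use the standard double null variables (see e.g.\ \cite{DR,AKU1}). Let $\nu=\pa_ur<0$ and $\lambda=\pa_vr$, and write
\be
ds^2=4a\nu\,du\,dv+r^2d\Omega^2,\qquad \lambda=af,\qquad f=1-\frac{2\varpi}{r}+\frac1{r^2}.
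\ee
These equations define $a>0$ and the mass function $\varpi$. The null vectors
\be
L=\frac1{2a}\pa_v,\qquad Y=\frac1\nu\pa_u
\ee
are independent of the choice of $u,v$ and obey $g(L,Y)=1$, $Yr=1$. On extremal RN they are the vectors $l$ and $-n$ of Ref.~\cite{HR}. We also set
\be
\psi=r\phi,\qquad \theta=r\pa_v\phi,\qquad \zeta=r\pa_u\phi,\qquad K=\frac{2a(\varpi r-1)}{r^3},\qquad V=-\frac{K\nu}{r}.
\ee
The Einstein equation gives
\begin{align}
\pa_v\nu&=K\nu, & \pa_u\log a&=\zeta\,Y\phi, \label{E1}\\
\pa_v\varpi&=\frac{\theta^2}{2a}, & \pa_u\varpi&=\tfrac12rf\zeta\,Y\phi, \label{E2}
\end{align}
and hence
\be
\pa_vf=Kf-\frac{\theta^2}{ar}.
\label{E3}
\ee
We will use the wave equation in each of the forms
\begin{align}
\pa_u\pa_v\psi+V\psi&=0, & \pa_vY\psi+KY\psi&=K\phi,\label{W1}\\
\pa_u\theta&=-\lambda\zeta/r, & \pa_v\zeta&=-\nu\theta/r,\label{W2}
\end{align}
\be
\pa_vY\phi=-\theta/r^2-(K+\lambda/r)\,Y\phi .
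\label{W3}
\ee

\subsection{Initial data and coordinates}\label{sec:data}

Fix $r_0\ge2$. We pose data on an ingoing cone $C_{\rm in}$, with $1/2\le r\le r_0$, and an outgoing cone $C_{\rm out}$, with $r\ge r_0$. The free data are the value $M_0$ of $\varpi$ where the cones meet and the values $\psi_{\rm in}(r)$, $\psi_{\rm out}(r)$ of $\psi$ on them. These functions are smooth and agree at $r_0$. We assume that, for some $0<\eps\le\eps_0$,
\be
|M_0-1|\le\eps_0,\qquad |\psi_{\rm in}|,\,|\psi_{\rm in}'|\le\eps,\qquad |\psi_{\rm out}'|\le\eps r^{-2}.
\label{small}
\ee
For $n\ge2$ let $A_n$ be constants with $|\psi_{\rm in}^{(n)}|\le A_n\eps$. We call the ingoing radiation \emph{slowly varying} if they can be chosen so that also
\be
|\psi_{\rm out}^{(n)}|\le A_n\eps\, r^{-n-1}\qquad(n\ge2).
\label{slow}
\ee
The $A_n$ need not be small. Condition \eqref{slow} holds if $\psi_{\rm out}$ has compact support or is a smooth function of $1/r$ at infinity. In particular the Newman-Penrose constant may be non-zero.

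We write $X\les X'$ or $X=O(X')$ if $|X|\le CX'$, and $X\approx X'$ if the bound holds both ways. The constant may depend on $r_0$, on the number of derivatives being estimated, and on finitely many $A_n$. In this subsection and in section \ref{sec:decay} it depends only on $r_0$. The letter $c$ denotes a small positive constant.

We need the following qualitative fact, due to Dafermos \cite{Dafermos} (see also \cite{AKU2}). Either $r\to\infty$ along every outgoing ray from $C_{\rm in}$, or there is a first ray $\Hp$ along which this fails. In the second case we say that \emph{a black hole forms}. Then $r$ is bounded on $\Hp$, and the solution is smooth on the whole double null rectangle between $C_{\rm out}$ and $\Hp$, including $\Hp$. We assume that we are in this case and work in this rectangle, the exterior.

Outside $\Hp$, Raychaudhuri's equations give $\nu<0<\lambda$, so $f>0$ and $\pa_u\varpi\le0\le\pa_v\varpi$. On the initial cones \eqref{E2} gives $\varpi=M_0+O(\eps^2)$, so by monotonicity this holds throughout the exterior. Note also that
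\be
\pa_u\log a=\frac{2\,\pa_u\varpi}{rf}.
\label{amass}
\ee
Suppose that, at late advanced time, $f$ had a positive lower bound between $\Hp$ and some earlier outgoing ray. Then \eqref{amass} would make $\lambda$ comparable on the two rays, and $r$ would be unbounded on $\Hp$. This contradiction has two consequences. First, $r<r_0$ on $\Hp$. Second, the Bondi mass is never less than the charge:
\be
\varpi(u,\infty)\ge M\ge1 .
\label{bondi}
\ee
Here the final mass $M$ is the limit of the non-increasing function $\varpi(u,\infty)$ as the ray approaches $\Hp$.

The curve $\Gamma=\{r=r_0\}$ therefore meets every radial null ray outside $\Hp$ exactly once. We fix the coordinates by requiring $a=1$ and $u=v$ on $\Gamma$, with $u=v=1$ where the initial cones meet. Then $\nu=-f$ on $\Gamma$. (On RN, $v$ is half the usual advanced time.) Set
\be
x=v-u,\qquad \jx=1+|x|,
\ee
and call $x\le0$ the \emph{near region} and $x\ge0$ the \emph{far region}. In the far region $f\approx1$, and $a\approx1$ by \eqref{amass}. Integrating $\pa_vr=af$ and $\pa_v\nu=K\nu$ from $\Gamma$ gives
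\be
r\approx\jx,\qquad K\les r^{-2},\qquad|\nu|\approx1,\qquad V\les\jx^{-3}\qquad(x\ge0).
\label{far}
\ee
In particular the exterior is the quadrant $u,v\ge1$, with $\Hp$ at $u=\infty$.

Let $\rho_0(x)$ solve $\rho_0'=(1-1/\rho_0)^2$ with $\rho_0(0)=r_0$, and let $V_0=2(\rho_0-1)^3/\rho_0^6\approx\jx^{-3}$. These are $r$ and $V$ for extremal RN. As $\eps_0\to0$ we have $\varpi\to1$ and, by \eqref{amass}, $a\to1$ uniformly on any set $r\ge r_1>1$. The same two ordinary differential equations then show that, for each fixed $X$,
\be
\sup_{|x|\le X}|V-V_0|\to0\quad\text{as}\quad\eps_0\to0 .
\label{local}
\ee

\subsection{Results}

Complete $L,Y$ to a frame by adding an orthonormal pair tangent to the spheres. The boost weight $B$ of a tensor component is the number of slots filled by $L$ minus the number filled by $Y$. Define
\be
\omega=\frac1v+\frac{|r-1|}{r}.
\ee
By a \emph{covariant monomial} we mean a tensor $\cT$ formed by products and contractions from the metric, the volume form, $R_{\mu\nu\rho\sigma}$, $F_{\mu\nu}$, $\phi$ and their covariant derivatives of any order. Let $N$ be the number of factors that involve $\phi$. Every correction to the equations of motion is a sum of such terms.

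\begin{theorem}\label{thm1}
There is $\eps_0>0$, depending only on $r_0$, with the following property. Suppose that \eqref{small} and \eqref{slow} hold and that a black hole forms. Then, everywhere on and outside $\Hp$, a boost weight $B$ component of any covariant monomial obeys
\be
|\cT_B|\le C\,(\eps/v)^N\omega^B .
\label{main1}
\ee
If $N=0$, and $\cT_B^{\rm RN}$ is the same component at radius $r$ in the RN solution of mass $\varpi$, then
\be
|\cT_B-\cT_B^{\rm RN}|\le C\,(\eps/v)^2\omega^B .
\label{main2}
\ee
If $N=1$, $B=0$ and $\phi$ appears differentiated, then $|\cT_0|\le C\eps\omega/v$. The constant $C$ depends only on $\cT$, $r_0$ and finitely many $A_n$.
\end{theorem}

The factor $\omega^B$ disappears in the boosted frame $(\omega^{-1}L,\omega Y)$. In this one frame, every $k$-derivative correction is $O((\alpha/Q)^{k-2})$ for all time, however close $M$ is to $Q$. In particular all polynomial scalar invariants are bounded. No shift symmetry is needed for this. An infalling observer does not use the boosted frame, and still sees the growth \eqref{aretakis}.

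For $n\ge1$ define
\be
\phi_n^+=\nabla^n\phi\,(L,\dots,L),\qquad\phi_n^-=\nabla^n\phi\,(Y,\dots,Y),\qquad J_n=r^{-4n}\phi_n^+\phi_n^- .
\ee
We will see below that $J_n$ is a polynomial scalar invariant, so it and its powers may appear in the action.

\begin{theorem}\label{thm2}
Suppose that \eqref{small} holds and that a black hole forms with $M=1$. Then $Y\psi$ tends along $\Hp$ to a constant $H=\psi_{\rm in}'(r_H)+O(\eps^3)$, where $r_H=1+O(\eps^2)$ is the initial radius of $\Hp$. Along $\Hp$, for every $n\ge1$,
\be
v\phi\to-H,\qquad v^{1-n}\phi_n^-\to(-1)^{n+1}n!\,H .
\label{asym1}
\ee
If \eqref{slow} also holds then
\be
v^{n+1}\phi_n^+\to(-1)^{n+1}2^{-n}n!\,H,\qquad v^2J_n\to2^{-n}(n!)^2H^2 .
\label{asym2}
\ee
\end{theorem}

Such solutions exist. Ref.~\cite{AKU1} proves that, for $r_0=100$ and any smooth $\psi_{\rm in},\psi_{\rm out}$ obeying \eqref{small} with $\eps$ small enough, $M_0$ can be tuned near $1$ so that a black hole with $M=1$ forms. This is the only result of Refs.~\cite{AKU1,AKU2} on which we rely, and we need it only for the next theorem.

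\begin{theorem}\label{thm3}
Let $r_0=100$ and let $q\ge2$ be an integer. For all small $\eps$ there are data obeying \eqref{small}, with $\psi_{\rm out}$ and each of its derivatives $O(r^{-q})$, for which a black hole with $M=1$ forms and
\be
\limsup_{v\to\infty}\,v^{q+1-n}|J_n|>0\quad\text{on }\Hp\text{ for every }n\ge q .
\ee
In particular $J_n$ is unbounded on the event horizon for every $n\ge q+2$.
\end{theorem}

\subsection{Structure of higher derivative terms}

We first extend the boost weight argument of Ref.~\cite{HR} to a dynamical metric. Let $e_+=Lr=f/2$ and $e_-=Yr=1$. We assign boost weight $\pm1$ to $e_\pm$, weight $\pm n$ to $\phi_n^\pm$, and weight zero to $r,\varpi,\phi$.

\begin{lemma}\label{lem:alg}
$\cT_B$ is a polynomial in $1/r,\varpi,e_\pm,\phi$ and the $\phi_n^\pm$, with coefficients independent of the solution. Each term has boost weight $B$ and contains $N+2j$ scalar field factors for some $j\ge0$. Undifferentiated $\phi$ occurs only if it occurs in $\cT$.
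\end{lemma}

\begin{proof}
We have $\nabla_LL=(K/2a)L$ and $\nabla_YY=(Y\log a)Y$. So the covariant derivative in the $(u,v)$ plane acts on a component of weight $b$ through the GHP operators \cite{GHP}
\be
\cD_+=\frac1{2a}(\pa_v-bK),\qquad\cD_-=Y+b\,Y\log a .
\label{GHP}
\ee
These have weights $\pm1$. The field equations and the definition of $\phi_n^\pm$ give
\be
\begin{aligned}
\cD_\pm r&=e_\pm, & \cD_\pm\varpi&=r^2(\phi_1^\pm)^2e_\mp,\\
\cD_\pm e_\pm&=-r(\phi_1^\pm)^2, & \cD_\pm e_\mp&=(\varpi r-1)/r^3,\\
\cD_\pm\phi_n^\pm&=\phi_{n+1}^\pm, & \cD_\pm\phi_1^\mp&=-(e_+\phi_1^-+e_-\phi_1^+)/r .
\end{aligned}
\label{table}
\ee
The commutator is $[\cD_+,\cD_-]=-b\mathcal K$, where $\mathcal K=2\varpi/r^3-3/r^4+2\phi_1^+\phi_1^-$ is the Gauss curvature of the $(u,v)$ plane.

By \eqref{table}, $\cD_-$ preserves the set of polynomials in $1/r,\varpi,e_\pm,\phi_1^+$ and the $\phi_n^-$. Since $\cD_+\phi_{n+1}^-=\cD_-\cD_+\phi_n^-+n\mathcal K\phi_n^-$, induction shows that $\cD_+\phi_n^-$ is in this set. The same argument with the signs exchanged handles $\cD_-\phi_n^+$. Hence $\cD_\pm$ preserve the polynomials of the lemma, and they change the number of scalar factors by a non-negative even integer.

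The frame components of $F$ are multiples of $1/r^2$. Those of the Riemann tensor are multiples of $\mathcal K$, $\cD_\pm e_\pm/r$, $\cD_\pm e_\mp/r$ and $(1-f)/r^2$. All tensors that arise are sums of tensors in the $(u,v)$ plane multiplied by copies of the metric and area form of the sphere. On their components, the four-dimensional covariant derivative acts through $\cD_\pm$ and through multiplication by $e_\pm/r$. Products and contractions also preserve the stated form.
\end{proof}

Theorem \ref{thm1} now reduces to the estimates
\be
f\les\omega^2,\qquad\phi\les\eps/v,\qquad\phi_n^\pm\les(\eps/v)\,\omega^{\pm n}.
\label{goal}
\ee
Indeed, $1/r,\varpi$ and $\omega$ are bounded and the first estimate gives $e_\pm\les\omega\cdot\omega^{\pm1}$. Multiplying the bounds gives \eqref{main1}. The terms with no scalar factor add up to $\cT_B^{\rm RN}$, which gives \eqref{main2}. Finally, a term of weight zero whose only scalar factor is some $\phi_n^\pm$ must contain $e_\mp$, and so gains a factor $\omega$. Terms with more scalar factors gain at least $1/v\le\omega$. We prove \eqref{goal} in the next two sections.

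It remains to check that $J_n$ is a polynomial invariant. As a linear map, $\mathcal F=\star F$ has eigenvectors $L,Y$ with opposite eigenvalues of size $r^{-2}$, and it annihilates the sphere directions. So $\Pi_\pm=\frac12(\mathcal F^2\pm r^{-2}\mathcal F)$ are $r^{-4}$ times the projectors onto the two null directions. The tensor $\Pi_+^{\otimes n}+\Pi_-^{\otimes n}$ contains the explicit factor $r^{-2}$ only through $r^{-4}=\frac12{\rm tr}\,\mathcal F^2$, so it is polynomial in $F$. Its contraction with two copies of $\nabla^n\phi$ is $2J_n$.

\section{Decay in the 2-derivative theory}\label{sec:decay}

\subsection{First derivatives}

We introduce the weights
\be
Z=\frac{\jx}{uv},\qquad P=\jx^{-9/4}+\min(u,v)^{-3/2}\jx^{-2}.
\ee
We will often use the inequality $\min(u,v)\jx\ge\max(u,v)$. In the near region $v^{-2}\le Z\le v^{-1}$. The following linear estimate is proved in appendix \ref{app}.

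\begin{lemma}\label{lem:lin}
There is $\eta>0$ with the following property. Suppose that, on a rectangle $[1,u_1]\times[1,v_1]$, we have $|V-V_0|\le\eta P$ and a smooth function $\chi$ obeys
\[
|\pa_u\pa_v\chi+V\chi|\le APZ,\quad|\chi(1,1)|\le A,\quad|\pa_u\chi(u,1)|\le\frac A{u^2},\quad|\pa_v\chi(1,v)|\le\frac A{v^2}.
\]
Then $\chi\les AZ$, $\pa_u\chi\les Au^{-2}$ and $\pa_v\chi\les Av^{-2}$, with constants independent of the rectangle.
\end{lemma}

We will now show that, for small $\eps_0$, we have $|V-V_0|\le\eta P$ and
\be
\psi\les\eps Z,\qquad\pa_u\psi,\ \zeta\les\frac{\eps}{u^2},\qquad\pa_v\psi\les\frac\eps{v^2},\qquad\theta\les\frac{\eps}{v\min(u,v)}
\label{base}
\ee
throughout the exterior. We use a continuity argument. Assume that on the triangle $1\le v\le u\le T$
\be
\varpi\ge1-\eps v^{-3},\qquad a\ge1-\eps/v,\qquad\theta^2\le\eps v^{-4}.
\label{boot}
\ee
These inequalities hold strictly for $T=1$, by \eqref{bondi} and $\varpi=M_0+O(\eps^2)$. We will recover them with $C\eps^2$ in place of $\eps$. Note that $a\le1$ in the near region, by \eqref{E1}.

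First we bound the radius from below. Let $y=r-1$ and $z=y+3\eps v^{-2}$. Then
\[
f=y^2/r^2+2(1-\varpi)/r\le y^2/r^2+4\eps v^{-3}.
\]
Suppose $z>0$. If $y\ge0$ then $y^2/r^2\le z^2$, and if $y<0$ then $y^2/r^2\le36\eps^2v^{-4}$. In both cases $\pa_vz=af-6\eps v^{-3}\le z^2$. We integrate this backwards from $\Gamma$, where $z\ge1$, to obtain
\be
r-1\ge\jx^{-1}-3\eps v^{-2}.
\label{rlow}
\ee

Next consider $K=2a[y/r^3+(\varpi-1)/r^2]$. Positivity of $f$ gives $\varpi-1<y^2/2r$. With $y_+=\max(y,0)$ it follows that
\be
K\les y_++\eps v^{-2},\qquad K\ge cy_+-Cv^{-2},\qquad K\ge\frac2{\jx}-C\big(\jx^{-2}+v^{-2}\big).
\label{Kbounds}
\ee
For the last inequality, use $K\ge2az/(1+z)^3-Cv^{-2}$, and note that $z/(1+z)^3$ takes its minimum over $\jx^{-1}\le z\le r_0$ at an endpoint. Now
\be
|\nu|(u,v)=f(u,u)\exp\Big(-\int_v^uK(u,v')\,dv'\Big).
\label{nuint}
\ee
On the later half of $[v,u]$ we use the third inequality in \eqref{Kbounds}. On the earlier half we use the second, and the fact that $y$ increases with $v$. This gives $\nu\les\jx^{-2}e^{-cy_+|x|}$ and hence
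\be
V\les\jx^{-3}+\eps v^{-2}\jx^{-2}.
\label{Vnear}
\ee

By \eqref{far} and \eqref{Vnear}, we have $|V-V_0|\le\eta P$ for $u\le T$ and $|x|\ge X$, if $X$ is a large constant and $\eps_0$ is small. By \eqref{local} this also holds for $|x|\le X$ after decreasing $\eps_0$. The initial data obey $|\pa_u\psi(u,1)|\le\eps|\nu|\les\eps u^{-2}$ and $\pa_v\psi(1,v)\les\eps v^{-2}$. Lemma \ref{lem:lin} now gives the bounds on $\psi,\pa_u\psi,\pa_v\psi$ in \eqref{base} for $u\le T$ and all $v$.

Equation \eqref{E3} gives $\pa_v(f/|\nu|)=-\theta^2/(ar|\nu|)$. Since $K\ge-Cv^{-2}$, we have $\nu(u,v)\les|\nu(u,v')|$ for $v\le v'\le u$. Integrating from $\Gamma$ therefore gives $f\les\jx^{-2}+\eps v^{-3}$ on the triangle. The rest of \eqref{base} follows from $\zeta=\pa_u\psi-\nu\phi$ and $\theta=\pa_v\psi-\lambda\phi$.

This improves the third inequality in \eqref{boot}. To improve the first, we use \eqref{bondi} and
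\be
\varpi(u,\infty)-\varpi(u,v)=\int_v^\infty\frac{\theta^2}{2a}\,dv'\les\eps^2v^{-3}\qquad(v\le u).
\label{flux}
\ee
For the second, we solve the equation for $Y\psi$ in \eqref{W1} by variation of constants. Using $|K|\le K+Cv^{-2}$ and $\phi\les\eps$ we get $Y\psi\les\eps$, and so $Y\phi\les\eps$. Then \eqref{E1} gives $\log a\les\eps^2(1/v-1/u)$.

Hence \eqref{boot} holds for all $T$, and \eqref{base} is proved. Applying \eqref{E2} in the far region gives $\varpi(u,\infty)-M\les\eps^2u^{-3}$. So in the near region we also have
\be
\log a\les\eps^2Z,\qquad\varpi-M\les\eps^2v^{-3}.
\label{amass2}
\ee

\subsection{Near-horizon geometry}\label{sec:near}

We now compare the near region with the RN solution of mass $M$. Let $D(r)=1-2M/r+1/r^2$ and let $1+s$ be its larger root. Then $0\le s\les\eps_0^{1/2}$, and $s$ is comparable to the final surface gravity. Let $\rho(x)$ solve $\rho'=D(\rho)$ with $\rho(0)=r_0$, and put $p=\rho-1>s$.

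For $x\le0$ we have $p'\le p^2$ and $p'\approx(p-s)p$. The first of these gives $p\ge\jx^{-1}$. The second implies both $p'\ge c(p-s)^2$ and $p'\ge cs(p-s)$. Using these on the right and left halves of $[x,0]$ respectively gives $p-s\les\jx^{-1}e^{-cs|x|}$. Thus, uniformly in $s$,
\be
p\approx s+\jx^{-1},\qquad\rho'\les\jx^{-2}e^{-cs|x|},\qquad2p-6p^2\le D'(\rho)\les p .
\label{rho}
\ee

The difference $\delta=r-\rho$ vanishes on $\Gamma$ and obeys
\be
\pa_v\delta=a\big[D(\rho+\delta)-D(\rho)\big]+(a-1)\rho'-2a(\varpi-M)/r .
\label{delta}
\ee
By \eqref{amass2} the last two terms are $O(\eps^2\Sigma)$, where
\be
\Sigma=\frac1{v^3}+\frac1{uv\jx}\les\frac1{v^2},\qquad\int_v^u\Sigma\,dv'\les\frac1{v^2}+\frac{\log u}{u^2}\les v^{-3/2}.
\ee
The first term is $\delta$ times a coefficient which is at least $-Cv^{-2}$. This follows from \eqref{rlow} and the fact that $D'(r)\ge0$ for $r\ge1$. Integrating backwards from $\Gamma$ gives
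\be
\delta\les\eps^2v^{-3/2},\qquad\text{and}\qquad\delta\les\eps^2v^{-2}\ \text{ on }\Hp .
\label{deltabound}
\ee
In particular $\omega\approx1/v+p$ in the near region, while $\omega\approx1$ in the far region.

The remaining quantities are given by the identities
\be
\begin{aligned}
K-D'(\rho)&=(a-1)D'(\rho)+a[D'(r)-D'(\rho)]+2a(\varpi-M)/r^2,\\
f&=\rho'+[D(r)-D(\rho)]-2(\varpi-M)/r,\\
\log\frac{|\nu|}{\rho'}&=\log\frac{f(u,u)}{D(r_0)}-\int_v^u[K-D'(\rho)]\,dv' .
\end{aligned}
\label{ident}
\ee
From these we read off
\be
K-D'(\rho)\les\eps^2(s+v^{-3/2}),\quad f\les\jx^{-2}+\omega v^{-3/2},\quad\log\frac{|\nu|}{\rho'}\les\eps^2(s|x|+v^{-1/2}).
\label{compare}
\ee
For small $\eps_0$ it follows that
\be
\nu\les\jx^{-2}e^{-cs|x|},\qquad K\les p+v^{-3/2},\qquad K\ge\tfrac32p-C\big(v^{-3/2}+\jx^{-2}\big).
\label{redshift}
\ee

In summary, we have proved the first two estimates in \eqref{goal}. We have also shown that the redshift factor $K$ is positive up to an integrable error, uniformly in the temperature. From now on $\eps_0$ is fixed, and no further smallness will be needed.

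\section{Higher derivatives in the full black hole solution}\label{sec:higher}

\subsection{Transverse derivatives}\label{sec:trans}

In the near region define
\be
W_n=\frac{v^{n-1}}{(1+vp)^n}\approx\frac1{v\omega^n},\qquad\ell_n=p+v^{-3/2}+\frac{n-1}{v}.
\ee

\begin{lemma}\label{lem:ode}
Let $n\ge1$. If $|\pa_vh+nKh|\le A\ell_nW_n$ in the near region and $|h(u,1)|\le A$, then $h\les AW_n$.
\end{lemma}

\begin{proof}
Since $p'\le p^2$, we have $\pa_v\log W_n\ge(n-1)/v-np$. So $g=h/W_n$ obeys $|\pa_vg+\gamma g|\le A\ell_n$, where by \eqref{redshift}
\[
\gamma=nK+\pa_v\log W_n\ge\tfrac12\ell_n-C\big(v^{-3/2}+\jx^{-2}\big).
\]
The last term has bounded integral along any outgoing ray. Hence
\[
g\les A+A\int_1^v\ell_n\exp\Big(-\tfrac12\int_{v'}^v\ell_n\Big)dv'\les A .\qedhere
\]
\end{proof}

We have $[\pa_v,Y]=-KY$. Applying $Y^{n-1}$ to \eqref{W1} gives
\be
\pa_vY^n\psi+nKY^n\psi=Y^{n-1}(K\phi)-\sum_{j=2}^n\binom nj(Y^{j-1}K)\,Y^{n-j+1}\psi .
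\label{Yn}
\ee
We will show by induction that $Y^n\psi\les\eps W_n$ in the near region. For $n=0$ this is contained in \eqref{base}. For $n=1$ it follows from Lemma \ref{lem:ode}, because $K\phi\les\eps\ell_1W_1$.

Let $n\ge2$ and assume the bound below order $n$. Then $Y^j\phi\les\eps W_j\les\omega^{1-j}$ for $j<n$. Differentiating
\be
Yr=1,\qquad Y\log a=r(Y\phi)^2,\qquad Y\varpi=\tfrac12r^2f(Y\phi)^2
\label{Ygeom}
\ee
shows that any smooth function $G$ of $(r,\log a,\varpi)$ obeys
\be
Y^jG\les\omega^{1-j}\qquad(1\le j<n).
\label{YG}
\ee
This applies to $K$, and for $K$ it also holds when $j=0$. So the first term on the right of \eqref{Yn} is $O(\eps\omega^2W_n)$ and the others are $O(\eps\omega W_n)$. Since $\omega\les\ell_n$ for $n\ge2$, Lemma \ref{lem:ode} completes the induction.

In the far region we claim that $Y^n\psi\les\eps/u$. This holds for $n=0$, and on $\Gamma$ for all $n$. If it holds below order $n$ then $Y^j\phi\les\eps/(ur)$ for $j<n$. By \eqref{Ygeom}, $Y^j\log a$ and $Y^j\varpi$ are then bounded and $Y^jK\les r^{-2}$. The right side of \eqref{Yn} is $O(\eps/(ur^2))$, and integrating from $\Gamma$ proves the claim. Note that $v\les ur$ in this region.

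Thus $Y^n\phi\les\eps v^{-1}\omega^{-n}$ and $Y^n\log a\les\omega^{1-n}$ everywhere, for $n\ge1$. Since $\phi^-_{n+1}=(Y-nY\log a)\phi_n^-$, this proves \eqref{goal} for $\phi_n^-$. We have not yet used \eqref{slow}.

\subsection{Scaling derivatives}\label{sec:scaling}

To compensate the growth of $\phi_n^-$, each $v$-derivative must gain a factor of $\omega$. We obtain this from the vector field
\be
S=(u-1)\pa_u+(v-1)\pa_v ,
\ee
which is tangent to $\Gamma$ and to both initial cones. Write $h=O_n(w)$ if $S^jh\les w$ for $0\le j\le n$. We have $\pa_uS=(S+1)\pa_u$ and $\pa_vS=(S+1)\pa_v$. Consequently $S\int h=\int(S+1)h$ for integrals along null rays starting on $\Gamma$, so $O_n$ estimates can be integrated from $\Gamma$.

On functions of $x$, $S$ acts as $x\,d/dx$. Differentiating $\rho'=D(\rho)$ gives $\rho^{(j)}\les p^{j-1}\rho'$ for $x\le0$. So \eqref{rho} implies, for all $n$,
\be
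p,\ D'(\rho)=O_n(p),\qquad\rho'=O_n(\jx^{-2}),\qquad S\log\rho'=O_n(1+s|x|).
\label{Srho}
\ee

We will prove the following two statements for all $n$. The statement $(G_n)$ about the geometry is
\be
\begin{aligned}
&\log a=O_n(Z),\quad\varpi-M=O_n(\Sigma),\quad\delta=O_n(v^{-3/2})&&(x\le0),\\
&\log a=O_n(1),\quad\varpi=O_n(1),\quad r=O_n(r)&&(x\ge0).
\end{aligned}
\ee
The statement $(\Psi_n)$ about the scalar field is
\be
\psi=O_n(\eps Z),\quad\pa_u\psi=O_n(\eps u^{-2}),\quad\pa_v\psi=O_n(\eps v^{-2}),\quad Y\psi=O_n(\eps W_1),
\ee
where the last estimate refers to the near region. We already know $(G_0)$ and $(\Psi_0)$.

First we note the consequences of $(G_n)$. In the near region, \eqref{ident} and \eqref{Srho} give $K-D'(\rho)=O_n(s+v^{-3/2})$. They then give $S^j\log|\nu|\les1+s|x|$ for $1\le j\le n$. The exponential in \eqref{redshift} absorbs any power of $1+s|x|$, so
\be
K=O_n(p+v^{-3/2}),\quad f=O_n(\jx^{-2}+\omega v^{-3/2}),\quad\nu=O_n\Big(\frac{\jx^{-2}}{1+s|x|}\Big).
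\label{Gcons}
\ee
In the far region $f=O_n(1)$ and $K=O_n(r^{-2})$, so $\log|\nu|=O_n(1)$ by \eqref{nuint}. In both regions it follows that
\be
V=O_n(P).
\label{VP}
\ee
If $(\Psi_n)$ also holds, then the bounds on $\zeta$ and $\theta$ in \eqref{base} hold in the $O_n$ sense. Moreover $Y\phi$ is $O_n(\eps W_1)$ in the near region and $O_n(\eps/(u^2r))$ in the far region.

\paragraph{$(G_n)$ and $(\Psi_n)$ imply $(G_{n+1})$.}
The point here is that the geometry is one derivative better than the scalar field. We use $W_1\le\jx/u$ and $\omega W_1\approx1/v$. By \eqref{E2},
\[
S\varpi=\tfrac12(u-1)rf\zeta\,Y\phi+(v-1)\theta^2/2a .
\]
This is $O_n(\Sigma)$ in the near region and $O_n(1)$ in the far region, as required.

For $a$, we integrate \eqref{E1} from $\Gamma$, differentiate in $v$, and use \eqref{W2} and \eqref{W3}:
\be
\pa_v\log a=-(\zeta\,Y\phi)(v,v)-\int_v^u\Big[\frac{2\zeta\theta}{r^2}+\Big(K+\frac\lambda r\Big)\zeta\,Y\phi\Big]du' .
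\ee
The first term is $O_n(v^{-3})$. The integrand is $O_n(u^{-2}v^{-1})$ in the near region. In the far region it is $O_n(u^{-4}r^{-2})$, and hence $O_n(u^{-2}v^{-2})$. Therefore
\be
\pa_v\log a=O_n(Z/v)\quad(x\le0),\qquad\pa_v\log a=O_n(v^{-2})\quad(x\ge0).
\label{dva}
\ee
Also $(u-1)\pa_u\log a=(u-1)\zeta\,Y\phi$ is $O_n(Z)$ in the near region and $O_n(1)$ in the far region. Together these give the required bounds on $S\log a$.

For the radius in the near region, apply $(S+1)^{n+1}$ to \eqref{delta}. The coefficient of $S^{n+1}\delta$ on the right is exactly $K$. To bound the other terms, write $D(\rho+\delta)-D(\rho)$ as $D'(\rho)\delta$ plus $\delta^2$ times a smooth function of $(\rho,\delta)$. This gives
\[
\pa_vS^{n+1}\delta-KS^{n+1}\delta\les pv^{-3/2}+\Sigma .
\]
Since $S^{n+1}\delta$ vanishes on $\Gamma$, \eqref{redshift} implies
\[
S^{n+1}\delta\les\int_v^u\big(pv'^{-3/2}+\Sigma\big)\exp\Big(-\int_v^{v'}p\Big)dv'\les v^{-3/2}.
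\]
In the far region, $\pa_vr=af$ gives $\pa_vS^{n+1}r-KS^{n+1}r\les1$ in the same way, so $S^{n+1}r\les\jx$. This proves $(G_{n+1})$.

\paragraph{$(G_{n+1})$ and $(\Psi_n)$ imply $(\Psi_{n+1})$.}
Let $\chi=S^{n+1}\psi$. Then $\pa_u\pa_v\chi=-(S+2)^{n+1}(V\psi)$, so \eqref{VP} and $(\Psi_n)$ give
\[
\pa_u\pa_v\chi+V\chi\les\eps PZ .
\]
We have $\chi(1,1)=0$. Since $S$ is tangent to the initial cones, the chain rule gives
\[
\pa_u\chi(u,1)=(S+1)^{n+1}\big(\nu\psi_{\rm in}'(r)\big)\les\frac\eps{u^2},\qquad\pa_v\chi(1,v)=(S+1)^{n+1}\big(\lambda\psi_{\rm out}'(r)\big)\les\frac\eps{v^2}.
\]
The second bound uses \eqref{slow} up to order $n+2$. Lemma \ref{lem:lin} gives the first three parts of $(\Psi_{n+1})$. For the last part, apply $(S+1)^{n+1}$ to the second equation in \eqref{W1}. This gives $(\pa_v+K)S^{n+1}Y\psi\les\eps\ell_1W_1$, with initial value $S^{n+1}\psi'_{\rm in}(r)\les\eps$. Lemma \ref{lem:ode} finishes the induction.

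\subsection{Derivatives along outgoing rays}\label{sec:out}

We now trade $S$ for $\pa_v$, at first in the region $v\ge2$. Write $h\in\cS_j(w)$ if $\pa_v^iS^kh\les\omega^iw$ for all $i\le j$ and all $k$. These classes are preserved by $S$, and their weights multiply under products. If $h\in\cS_0(w)$ and $\pa_vh\in\cS_j(\omega w)$, then $h\in\cS_{j+1}(w)$. We claim that for every $j$
\be
\begin{gathered}
1/r,\ \varpi,\ \log a\in\cS_j(1),\qquad\varpi-1/r\in\cS_j(\omega),\qquad f\in\cS_j(\omega^2),\\
\nu\in\cS_j(v/u),\qquad\zeta\in\cS_j(\eps/u),\qquad Y\phi\in\cS_j(\eps),\qquad\theta\in\cS_j(\eps\omega/v).
\end{gathered}
\label{classes}
\ee
For $j=0$ this follows from section \ref{sec:scaling}. Assume it for some $j$. Then $K\in\cS_j(\omega)$, and $\pa_v(1/r)=-af/r^2$ and $\pa_v\varpi$ lie in $\cS_j(\omega^2)$. Equations \eqref{E3}, \eqref{E1}, \eqref{W2} and \eqref{W3} show that $\pa_v$ also gains a factor $\omega$ on $f$, $\nu$, $\zeta$ and $Y\phi$; here we use $1/v\le\omega\le2$. For the two remaining quantities the definition of $S$ gives
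\[
\pa_v\theta=\frac{S\theta+(u-1)af\zeta/r}{v-1}\in\cS_j(\eps\omega^2/v),\qquad\pa_v\log a=\frac{S\log a-(u-1)\zeta\,Y\phi}{v-1}\in\cS_j(\omega).
\]
This proves \eqref{classes}. Since $\phi_1^+=\theta/(2ar)$ and $\phi^+_{n+1}=(\pa_v-nK)\phi_n^+/2a$, we conclude that $\phi_n^+\in\cS_j(\eps\omega^n/v)$ for all $j$.

For $v\le2$ we have $\omega\approx1$ and need only show $\phi_n^+\les\eps$. Reparameterize $v$ so that $a=1$ on $C_{\rm out}$. This leaves $\phi_n^+$ unchanged, and all $v$-derivatives on $C_{\rm out}$ are now bounded by the data. Suppose that up to $j$ $v$-derivatives of $r,\varpi,\log a$ are $O(1)$, those of $\nu$ are $O(|\nu|)$, and those of $\theta,Y\phi$ are $O(\eps)$. The equations in the $v$ direction give the next derivative of $r,\varpi,\nu$ and $Y\phi$. We then differentiate $\pa_u\log a=r\nu(Y\phi)^2$ and $\pa_u\theta=-af\nu Y\phi$ in $v$, $j+1$ times, and integrate them in turn from $C_{\rm out}$. Since $\int|\nu|\,du\les1$, this gives the next derivative of $\log a$ and $\theta$.

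This completes the proof of \eqref{goal} outside $\Hp$, and it holds on $\Hp$ by continuity. Theorem \ref{thm1} is proved.

In summary, each transverse derivative costs at most a factor $1/\omega$ and each derivative along $L$ gains a factor $\omega$. On the horizon $\omega\approx s+1/v$, so these factors stop changing when $v$ reaches the inverse temperature. They compensate each other both before and after that time.

\section{Extremal end states}\label{sec:extremal}

\subsection{Aretakis instability with backreaction}

We now prove Theorem \ref{thm2}, so $M=1$ and $s=0$. On $\Hp$ we have $\omega\approx1/v$, and \eqref{amass2} and \eqref{deltabound} give
\be
a-1\les\eps^2v^{-1},\qquad r-1,\ K\les\eps^2v^{-2},\qquad\varpi-1,\ f\les\eps^2v^{-3}.
\label{hor}
\ee
Hence \eqref{W1} gives $Y\psi=H+O(\eps^3/v)$ for some constant $H$. Setting $v=1$ gives the stated value of $H$.

From \eqref{Ygeom} we find
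\[
YK=2a\Big(\frac3{r^4}-\frac{2\varpi}{r^3}\Big)+(af+rK)(Y\phi)^2 .
\]
By \eqref{hor} and \eqref{YG} it follows that, on $\Hp$, $YK=2+O(1/v)$ and $Y^jK\les v^{j-2}$ for $j\ge2$. So for $n\ge2$ equation \eqref{Yn} becomes
\[
\pa_vY^n\psi=-n(n-1)Y^{n-1}\psi+O(v^{n-3}).
\]
By induction $v^{1-n}Y^n\psi\to(-1)^{n+1}n!\,H$. The bounds of section \ref{sec:trans} give $\phi_n^-=Y^n\psi+O(v^{n-2})$, which proves the second limit in \eqref{asym1}.

To find the tail of $\phi$ we move off the horizon. In the near region, \eqref{base} and \eqref{Vnear} give
\be
\pa_v(u^2\pa_u\psi)=-u^2V\psi\les\jx^{-2}+v^{-2},
\label{tail}
\ee
where we used $u\le v+\jx$. Fix $v=v_0$ and let $u\to\infty$. Then $u^2\rho'\to1$, so by \eqref{compare} the quantity $u^2\pa_u\psi=-u^2|\nu|Y\psi$ eventually lies within $O(v_0^{-1/2})$ of $-H$. Integrating \eqref{tail} from $v_0$, and then taking $v_0$ large, shows that $u^2\pa_u\psi\to-H$ whenever $v$ and $u-v$ both tend to infinity. By \eqref{base} and dominated convergence,
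\[
v\psi(\infty,v)=v\psi(v,v)+\int_1^\infty(u^2\pa_u\psi)(\sigma v,v)\,\frac{d\sigma}{\sigma^2}\to-H .
\]
This completes the proof of \eqref{asym1}, without any use of \eqref{slow}.

Now assume \eqref{slow}. Suppose that $v^\gamma g(v)$ has a limit $g_0$ and that $\pa_v^jg\les v^{-\gamma-j}$ for all $j$. By the Arzel\`a-Ascoli theorem, the functions $\sigma\mapsto v^\gamma g(v\sigma)$ converge to $g_0\sigma^{-\gamma}$ on $[1,2]$ together with all their derivatives. So the asymptotics of $g$ may be differentiated. By \eqref{classes} this applies on $\Hp$ to $v\phi\to-H$, $a\to1$ and $vK\to0$. The recursion for $\phi_n^+$ then gives \eqref{asym2}, and Theorem \ref{thm2} is proved.

We can now compare the corrections with the 2-derivative terms. Assume, as in Ref.~\cite{HR}, that the action is shift symmetric and has no terms linear in $\phi$, and let $H\ne0$. By Theorem \ref{thm2}, the non-zero components of the scalar energy-momentum tensor have size $H^2v^{-B-2}$ at late time on $\Hp$. The corrections to the Einstein equation have $N=0$ or $N\ge2$. By Lemma \ref{lem:alg} and \eqref{hor}, $\cT_B^{\rm RN}$ differs by $O(\eps^2v^{-B-2})$ from its constant value on the unperturbed horizon. Therefore, by Theorem \ref{thm1}, the time dependent part of a $k$-derivative correction is at most
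\be
C\,(\alpha/Q)^{k-2}(\eps/H)^2
\ee
times the 2-derivative source of the same boost weight. In the scalar equation, the 2-derivative term $\cD_+\cD_-\phi$ has size $|H|v^{-2}$ and the corrections are $O((\alpha/Q)^{k-2}\eps v^{-2})$. So the scalings found in Ref.~\cite{HR} for a test field hold in the nonlinear theory. When $H\neq0$, Theorem \ref{thm2} shows that the powers in \eqref{main1} cannot be improved.

\subsection{Breakdown caused by ingoing radiation}

Finally we prove Theorem \ref{thm3}. For a frequency $\xi\ge1$, to be fixed below, take
\be
\psi_{\rm in}=\frac{\eps(r-r_0)}{r_0},\qquad\psi_{\rm out}=\frac{\eps}{q+1}\,\frac{\sin\xi(r-r_0)}{\xi^{q-1}r^q}.
\ee
These data obey \eqref{small}. Using Ref.~\cite{AKU1} we tune $M_0$ so that $M=1$. Then $H=\eps/r_0+O(\eps^3)$ is non-zero for small $\eps$, and \eqref{asym1} holds.

Condition \eqref{slow} holds up to order $q-1$, with constants independent of $\xi$. Put $m=q-2$. Section \ref{sec:scaling} then gives $(\Psi_m)$ and $(G_{m+1})$, with constants independent of $\xi$. We will follow one more derivative of $\theta$ from $C_{\rm out}$ to $\Hp$. From \eqref{W2} and \eqref{E3},
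\[
\pa_u\pa_v\theta=-\frac{\lambda\zeta}{r}\Big(\pa_v\log a+K-\frac\lambda r\Big)+\frac{\theta^2\zeta+\lambda\nu\theta}{r^2}.
\]
By \eqref{Gcons} and \eqref{dva}, the right side is $O_m(\eps u^{-2}v^{-1}+\eps v^{-2}\jx^{-2})$ in the near region. In the far region it is $O_m(\eps u^{-2}\jx^{-2})$. Integrating in $u$ gives
\be
S^m\pa_v\theta(u,v)-S^m\pa_v\theta(1,v)\les\eps v^{-2}.
\label{transmit}
\ee

To take the limit $u\to\infty$, use the regular coordinate $U=r(u,1)$. By \eqref{Gcons}, $S^jU\les1/u$ for $1\le j\le m+1$. So for these $j$, acting on functions that are smooth at the horizon, $S^j$ reduces to $((v-1)\pa_v)^j$ on $\Hp$, as it does on $C_{\rm out}$. On both of these rays $\theta=O_m(\eps/v)$. Hence \eqref{transmit} gives, for $v\ge2$,
\[
\pa_v^{q-1}\theta\big|_{\Hp}=\pa_v^{q-1}\theta\big|_{C_{\rm out}}+O(\eps v^{-q})=\lambda^q\psi_{\rm out}^{(q)}\big|_{C_{\rm out}}+O(\eps v^{-q}).
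\]
In the second step we used $\theta=\lambda(\psi'_{\rm out}-\psi_{\rm out}/r)$. The main term oscillates with amplitude at least $c\eps\xi v^{-q}$, while the error bound is independent of $\xi$. We fix $\xi$ large enough that $\pa_v^{q-1}\theta$ is not $o(v^{-q})$ on $\Hp$.

On $\Hp$ we have $\pa_v^j\theta\les v^{-2-j}$ for $j\le q-2$, and $(G_{q-1})$ controls the derivatives of $a,r,K$. It follows that
\be
\phi^+_{q-1}\les v^{-q},\qquad\phi_q^+=\frac{\pa_v^{q-1}\theta}{(2a)^qr}+O(v^{-q-1})\ne o(v^{-q}).
\label{nots}
\ee
Let $\sigma$ be the affine parameter on $\Hp$ with $L\sigma=\exp\int_1^vK\,dv'$ and $\sigma(1)=1$. Then $\phi_n^+=(L\sigma)^nd^n\phi/d\sigma^n$, and \eqref{hor} gives $L\sigma\approx1$ and $\sigma\approx v$. Put $g=d^{q-1}\phi/d\sigma^{q-1}$. On any interval of length $\ell$ we have the interpolation inequality
\[
\sup|g'|\le C_j\big(\ell^{-1}\sup|g|+\ell^{j-1}\sup|g^{(j)}|\big).
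\]
If $g^{(j)}$ were $o(\sigma^{-q})$ for some $j\ge1$, this would give $\limsup\sigma^q|g'|\le C/\ell$ for every $\ell$, contradicting \eqref{nots}. Hence $\phi_n^+\ne o(v^{-q})$ for every $n\ge q$. Multiplying by $\phi_n^-$ and using \eqref{asym1} proves Theorem \ref{thm3}.

The mechanism resembles the high energy collisions of particles near an extremal horizon \cite{BSW} (see also \cite{GZZ}). The outgoing radiation at the horizon varies on a radial scale $1/v$. An ingoing wave of frequency $\xi$ meets it with squared centre of mass frequency of order $\xi v$. For slowly varying data the radiation arriving at time $v$ has frequency of order $1/v$, so this product stays bounded. For a wave of fixed frequency it grows, and no power law decay of the amplitude can offset this at all orders.

In summary, backreaction does not make higher derivative terms large on or outside the horizon of these black holes. An arbitrarily weak oscillating tail in the ingoing radiation can do so.

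\appendix

\section{The linear estimate}\label{app}

Here we prove Lemma \ref{lem:lin}. It suffices to treat $V=V_0$. In the general case $(V_0-V)\chi$ is an additional source bounded by $\eta\sup(|\chi|/Z)\,PZ$, and its contribution can be absorbed if $\eta$ is small. We may also extend the source and the data smoothly to the whole quadrant, at the cost of doubling $A$. By causality this does not change $\chi$ on the rectangle. With $t=u+v$ the equation is
\be
\chi_{tt}-\chi_{xx}+V_0\chi=G,\qquad G\les APZ .
\ee
Fix $t_1$ and let $\cN$ be the supremum of $u^2|\chi_u|+v^2|\chi_v|+|\chi|/Z$ over $t\le t_1$. We must show that $\cN\les A$ independently of $t_1$. All estimates below refer to $t\le t_1$.

\paragraph{Reduction to bounded $x$.}
We have $PZ\le\jx^{-5/4}/(uv)+\min(u,v)^{-3/2}\max(u,v)^{-2}$, so
\be
\int_1^\infty PZ\,dv\les u^{-2},\qquad\int_1^\infty PZ\,du\les v^{-2}.
\label{PZ}
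\ee
Also $V_0\les\jx^{-3/4}P$. We bound $\chi_u$ and $\chi_v$ by integrating the equation along null rays from the initial cones, and then bound $\chi$ by integrating from $x=0$. The part of $V_0\chi$ in $|x|\ge R_0$ contributes $O(R_0^{-3/4}\cN)$. We fix $R_0$ large enough to absorb this, and obtain
\be
\cN\les A+\sup_{|x|\le R_0}t^2|\chi| .
\label{reduce}
\ee

\paragraph{Energy in a large interval.}
Let $R\ge R_0$ be a second large parameter. Constants below are independent of $R$ unless written $C_R$. For $t\ge4R$ define
\[
E=\frac12\int_{-R}^R(\chi_t^2+\chi_x^2+V_0\chi^2)\,dx,
\]
\[
\Phi_{\rm in}=\chi_v^2|_{x=R}+\chi_u^2|_{x=-R},\qquad\Phi_{\rm out}=\chi_u^2|_{x=R}+\chi_v^2|_{x=-R}.
\]
Since $V_0>0$ we have $\chi^2\les\jx E$ on $[-R,R]$. The energy identity is
\be
\frac{dE}{dt}=\tfrac14(\Phi_{\rm in}-\Phi_{\rm out})+\int_{-R}^RG\chi_t\,dx .
\label{energy}
\ee
The rays that enter the interval have stayed in $|x|\ge R$ since leaving the initial cones. So, using \eqref{PZ} and writing $\|\cdot\|$ for the norm in $L^2(-R,R)$,
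\be
t^4\Phi_{\rm in}\les A^2+R^{-3/2}\cN^2,\qquad t^4\|G\|^2\les A^2 .
\label{inflow}
\ee

\paragraph{A multiplier.}
We now use a multiplier of Morawetz type to show that energy leaves the interval in a time of order $R$. For any functions $m(x)$ and $\mu(x)$,
\be
G\,(m\chi_x+\mu\chi)=\pa_t\big[\chi_t(m\chi_x+\mu\chi)\big]-\pa_x\mathcal J+\mathcal B,
\label{mult}
\ee
where
\begin{align*}
\mathcal J&=\tfrac12m(\chi_t^2+\chi_x^2-V_0\chi^2)+\mu\chi\chi_x-\tfrac12\mu'\chi^2,\\
\mathcal B&=(\tfrac12m'-\mu)\chi_t^2+(\tfrac12m'+\mu)\chi_x^2+\big(\mu V_0-\tfrac12(mV_0)'-\tfrac12\mu''\big)\chi^2 .
\end{align*}
Put $w=(\rho_0-1)/\rho_0^2$ and $h=1-2/\rho_0$. Then $V_0=2w^3$, $h'=2w^2$ and $w'=-hw^2$. Let $x_0$ be the zero of $h$ and choose
\[
m=x-x_0+h,\qquad\mu=\tfrac12+w^2-\beta
\]
with $\beta>0$ constant. Using $V_0'=-6hw^4$ and $(w^2)''=6h^2w^4-4w^5$ we find
\[
\mathcal B=\beta\chi_t^2+(1+2w^2-\beta)\chi_x^2+w^3\big[3(x-x_0)hw+2w^2-2\beta\big]\chi^2 .
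\]
The function $3(x-x_0)hw+2w^2$ is positive and tends to $3$ as $|x|\to\infty$. So for small fixed $\beta$ we have $\int_{-R}^R\mathcal B\,dx\ge cE$.

Let $\Xi=\int_{-R}^R\chi_t(m\chi_x+\mu\chi)\,dx$ and $\Phi=\Phi_{\rm in}+\Phi_{\rm out}$. Then $\|m\chi_x+\mu\chi\|\les RE^{1/2}$ and $\Xi\les RE$. At $x=\pm R$ we have $\mathcal J\les R\Phi+(R\Phi E)^{1/2}+E/R$. For large $R$, integrating \eqref{mult} therefore gives
\[
\frac{d\Xi}{dt}\le-cE+CR\,\Phi+CR^2\|G\|^2 .
\]
Set $\tilde E=E+\gamma\,\Xi/R$. We take the constant $\gamma>0$ so small that $\tilde E\approx E$ and that the term $-\Phi_{\rm out}/4$ in \eqref{energy} absorbs $C\gamma\Phi_{\rm out}$. Then
\be
\frac{d\tilde E}{dt}\le-\frac cR\tilde E+C\,\Phi_{\rm in}+CR\|G\|^2 .
\label{lyap}
\ee

\paragraph{Conclusion.}
Let $t_R$ be a sufficiently large multiple of $R$. For $t\le t_R$, Gr\"onwall's inequality bounds $\chi$ and its first derivatives by $C_RA$. For $t\ge t_R$, \eqref{inflow} and \eqref{lyap} give
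\[
\frac{d}{dt}(t^4\tilde E)\le-\frac c{2R}\,t^4\tilde E+C\big(RA^2+R^{-3/2}\cN^2\big).
\]
Hence $t^4E\le C_RA^2+CR^{-1/2}\cN^2$. Substituting this in \eqref{reduce} gives $\cN\le C_RA+CR^{-1/4}\cN$. We fix $R$ large enough to absorb the last term, and the lemma follows.

\end{document}
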